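# Disorder-induced transition in driven diffusive systems: two-loop and exact exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition between clean and disorder-dominated self-organized criticality in the Hwa–Kardar equation with a quenched drift velocity. The transition was proposed by Tadić from a one-loop calculation. We show that her equation acquires a finite relaxation rate at two loops, so that it is not critical without tuning. The transition does exist once the drift conserves mass, even for short-range disorder. We calculate its dynamic, roughness and correlation-length exponents to second order in $\epsilon=4-d$. When long-range correlations $|q_\parallel|^{-\sigma}$ of the frozen current control the transition, we find $z=2-\sigma$ to all orders. The clean phase is stable exactly for $\sigma<2(4-d)/(7-d)$.

## I. Introduction

A conservation law combined with nonconserving noise can keep an open system scale invariant without tuning. The running sandpile of Hwa and Kardar (HK) [1] is the standard continuum example. Galilean invariance fixes its dynamic exponent at $z=6/(7-d)$. Quenched disorder destroys this invariance, so new exponents become possible.

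Tadić [2] added a random drift velocity correlated along the transport direction. At one loop she obtained a pure fixed point (P), a random one (R), and a mixed one (M) describing a transition at a critical variance of disorder.

Later work coupled the HK equation to time-dependent flows [3] or replaced its noise by a static source [4]. Frozen disorder at vanishing mean drift velocity has also been studied in one dimension [5]. The work closest to ours is that of Becker and Janssen [6], who introduced quenched random currents into driven diffusion with *conserving* noise. Their model has a "normal" and a "degenerate" fixed point. Our short-range fixed points without dynamic noise correspond to these and are not claimed as new; we have not compared the coefficients. We know of no calculation beyond Ref. [2] of the transition out of the HK phase.

In this work we first show that the drift term of Ref. [2] opens a gap, which is invisible at one loop. We then restore conservation and analyze the resulting model to two loops. For short-range disorder the dynamic and parallel correlation-length exponents at the transition are

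$$
z_M=2-\frac{2\epsilon}{11}-\frac{338-32\ln2}{3993}\,\epsilon^2,\qquad
\frac1{\bar\nu}=\frac{2\epsilon}{11}-0.0630\,\epsilon^2, \tag{1}
$$

up to $O(\epsilon^3)$. With long-range correlations the dynamic exponent at the transition is $\min(z_M,2-\sigma)$ exactly. The mechanism behind this last result is the one found by Weinrib and Halperin for random magnets [7]. Throughout, "exact" means valid to all orders of the renormalization group (RG) expansion.

Section II derives the gap and introduces the conserving equation. Section III contains the RG analysis, and Sec. IV the fixed points and exponents. Section V summarizes the results and their limits. The integrals are evaluated in the Appendix.

## II. Stochastic equations with quenched drift

The equation of Ref. [2] is

$$
\partial_th=\nu_\parallel\partial_\parallel^2h+\nu_\perp\partial_\perp^2h-[\lambda h+p(x)]\,\partial_\parallel h+\eta . \tag{2}
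$$

Here $\eta$ is white noise of strength $2D$. The drift $p$ is static and Gaussian, with zero mean, covariance $\gamma f$ and spectrum $\gamma\hat f\ge0$.

In loop integrals we rescale lengths so that $\nu_\parallel=\nu_\perp=1$, and write

$$
\begin{gathered}
a=q_{1\parallel},\quad b=q_{2\parallel},\quad c=a+b,\\
A=q_1^2,\quad B=q_2^2,\quad C=(q_1+q_2)^2,\quad P=B+C .
\end{gathered} \tag{3}
$$

### A. Generation of a gap

The term $p\,\partial_\parallel h$ is not a divergence, so it can change the mean height $h_0$. Put $v=\lambda h_0$ and $h=h_0+\varphi+h_1$, where $\varphi=O(\sqrt D)$ solves the linearized equation and $h_1=O(D)$ is the noise-averaged profile.

At $p=0$ the equal-time spectrum of $\varphi$ is $D/B$. To first order in $p$, the stationary equations for the covariance of $\varphi$ and for $h_1$ give

$$
\langle\varphi^2\rangle(q_1)=-2iD\,p(q_1)\int_{q_2}\frac{b}{B(P+iva)},\qquad
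h_1(q_1)=-\frac{i\lambda a}{2}\,\frac{\langle\varphi^2\rangle(q_1)}{A+iva}.
$$

Averaging Eq. (2) gives $\dot h_0=-\langle p\,\partial_\parallel h_1\rangle_d$, where the subscript denotes the disorder average. To first order in $v$ this is $\dot h_0=-rh_0$, with

$$
r=-\lambda^2D\gamma\iint\hat f(q_1)\frac{a^3b}{A^2B}\,\Phi(P),\qquad \Phi(P)=\frac{A+P}{P^2}.
$$

The reflection $b\to-b$ sends $P$ to $P-4ab$. Therefore

$$
r=\frac{\lambda^2D\gamma}{2}\iint\hat f(q_1)\frac{a^2}{A^2B}\;ab\,\big[\Phi(P-4ab)-\Phi(P)\big]. \tag{4}
$$

Since $\Phi$ is decreasing, the integrand is nonnegative. Hence $r>0$ whenever $\lambda\ne0$ and $p$ depends on $x_\parallel$, for any reflection-symmetric cutoff on the noise. The integral is infrared finite if $\hat f(q)|q|^{-\epsilon}$ is integrable at the origin, as it is in the regime of Ref. [2].

The rate $r$ is the inverse response function at zero momentum and frequency, and its canonical dimension is two. At weak coupling it cuts off the flow before any fixed point of Ref. [2] is reached.

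### B. The conserving equation

The most general current with the same local velocity $\partial J/\partial h=\lambda h+p$ is

$$
J=\tfrac\lambda2h^2+ph+\xi_0(x)=\tfrac\lambda2(h+p/\lambda)^2+\xi(x),\qquad \xi=\xi_0-p^2/2\lambda .
$$

No symmetry forbids the static term, and it must be kept.

Take $f\sim|x_\parallel|^{-2+\delta}$ as in Ref. [2], but with a finite transverse range. After the shift $h\to h-p/\lambda$, the drift appears in $\xi$ and in a source $\partial^2p$, which is irrelevant near $d=4$. We are left with

$$
\partial_th=\nu_\parallel\partial_\parallel^2h+\nu_\perp\partial_\perp^2h-\partial_\parallel\!\left[\tfrac\lambda2h^2+\xi(x)\right]+\eta . \tag{5}
$$

For $\delta<3/2$ the function $f$ is square integrable, so $p^2$ acts at large scales as Gaussian white noise [8]. To allow long-range correlations of the current itself, we take $\xi$ Gaussian with spectrum

$$
\Delta+\Delta_L|q_\parallel|^{-\sigma},\qquad \sigma=O(\epsilon). \tag{6}
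$$

As in Ref. [2], statistical invariance under $h\to-h$, $x_\parallel\to-x_\parallel$ keeps the mean drift velocity at zero.

## III. Renormalization group analysis

We use the response functional [9], with response field $\tilde h$. The external fields of a vertex function form groups that are connected to each other only by static lines. Each group contains at least one $\tilde h$, and in loop graphs every $\tilde h$ appears as $\partial_\parallel\tilde h$.

At $d=4$ the dimensions of $h$, $\int dt\,\partial_\parallel\tilde h$ and $\partial_\parallel\tilde h$ are 1, 2 and 4. A counterterm density has dimension at most 4. Inversion symmetry and transverse isotropy then leave only

$$
\int dt\,\partial_\parallel\tilde h\,\partial_\parallel h,\qquad \int dt\,h^2\partial_\parallel\tilde h,\qquad \Big(\int dt\,\partial_\parallel\tilde h\Big)^2 .
$$

Thus Eq. (5) is renormalizable, and only $\nu_\parallel$, $\lambda$ and $\Delta$ are renormalized.

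We regulate the infrared by a damping rate $m^2$, which is added to each of $A$, $B$ and $C$. The couplings are

$$
u=\frac{3K\lambda^2D}{4\nu_\parallel^{3/2}},\qquad
w_S=\frac{K\lambda^2\Delta}{8\nu_\parallel^{5/2}},\qquad
w_L=\frac{K\lambda^2\Delta_Lm^{-\sigma}}{8\nu_\parallel^{(5-\sigma)/2}},\qquad w=w_S+w_L,
$$

where $K=\Gamma(1+\epsilon/2)(4\pi)^{-d/2}\nu_\perp^{(1-d)/2}m^{-\epsilon}$.

Let $\ell=-\ln m$. Let $\theta_\nu$ and $\theta_\lambda$ be the logarithmic derivatives with respect to $\ell$ of the effective $\nu_\parallel$ and $\lambda$, and let $w\theta_\Delta$ be the loop correction to the flow of $w_S$. To all orders,

$$
\begin{aligned}
du/d\ell&=u\left[\epsilon-\tfrac32\theta_\nu+2\theta_\lambda\right],\\
dw_S/d\ell&=w_S\left[\epsilon-\tfrac52\theta_\nu+2\theta_\lambda\right]+w\,\theta_\Delta,\\
dw_L/d\ell&=w_L\left[\epsilon+\sigma-\tfrac{5-\sigma}2\theta_\nu+2\theta_\lambda\right].
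\end{aligned} \tag{7}
$$

At a fixed point $t\sim x_\perp^2\sim e^{2\ell}$, $x_\parallel^2\sim\nu_\parallel t$ and $h\sim x_\parallel/\lambda t$. The exponents defined by $t\sim x_\parallel^z$, $x_\perp\sim x_\parallel^\zeta$ and $h\sim x_\parallel^\chi$ are therefore

$$
z=2\zeta=\frac{2}{1+\theta_\nu/2},\qquad \chi=1-z-\zeta\theta_\lambda . \tag{8}
$$

To calculate the $\theta$'s we first set $\Delta_L=0$ and expand $U=\lambda h$ around a uniform value $v$. Define

$$
G(q)=\frac1{-i\omega+q^2+m^2+ivq_\parallel},\qquad g=q_\parallel G,\qquad
\mathcal C=|G|^2\big[2\hat D+2\pi\delta(\omega)\hat\Delta q_\parallel^2\big],
$$

with $\hat D=\lambda^2D$ and $\hat\Delta=\lambda^2\Delta$. The fluctuation obeys $U=U_0-\frac i2g\,(U*U)$, where $U_0$ is Gaussian with spectrum $\mathcal C$. We iterate this equation and apply Wick's theorem. Subscripts 1, 2, 12 and 3 refer to $q_1$, $q_2$, $q_1+q_2$ and $-q_1-q_2$, frequencies included. A bar denotes complex conjugation.

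(a) The vertex is $\lambda_{\rm eff}/\lambda=J''(0)$, where the mean current is

$$
J(v)=\frac{v^2}2+\frac12\int\mathcal C_1+J_2,\qquad
J_2=\iint\mathcal C_1\mathcal C_2\left(\tfrac14|g_{12}|^2-g_1g_{12}\right). \tag{9}
$$

(b) The effective disorder is the volume times the sample-to-sample variance of the space- and noise-averaged current. Let $s=\hat\Delta g^2$ be the static spectrum at $v=0$. The parts of the current that are linear, quadratic and cubic in $\xi$ give

$$
\hat\Delta_{\rm eff}=\hat\Delta+\frac12\int s_1^2+2\int s_1^2\frac{\delta J_2}{\delta s_1}+\frac16\iint s_1s_2s_3(g_1+g_2+g_3)^2 . \tag{10}
$$

(c) The inverse response function is $G^{-1}+k_\parallel\Sigma(k)$, with

$$
\begin{aligned}
\Sigma(k)=\int\mathcal C_1g_{k+1}+\iint\mathcal C_1\mathcal C_2\Big\{&\tfrac12|g_{12}|^2g_{k+12}-g_1g_{12}(g_{k+1}+g_{k-1})-g_{k+1}g_{k-2}g_{12}\\
&-g_{k+1}g_{k+12}\,(g_{k+1}+g_{k+2}+g_{12}-\bar g_{12})\Big\}.
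\end{aligned} \tag{11}
$$

Here $g_{k-2}=g(k-q_2)$, and so on. The correction to $\nu_\parallel$ is $\partial\Sigma/\partial k_\parallel$ at $k=0$.

Absorbing $K$, we have $\hat D=4u/3$ and $\hat\Delta=8w$. The one-loop integrals are

$$
\int \frac{a^{2i}}{A^{i+2}}=\frac{2c_i}{\epsilon},\qquad c_i=\frac{(1/2)_i}{(i+1)!},
$$

where $(\cdot)_i$ is the rising factorial. They give the relative corrections $u/\epsilon$, $-2w/\epsilon$ and $w/\epsilon$ to $\nu_\parallel$, $\lambda$ and $\Delta$.

Each two-loop relative correction is a product of two couplings times $2R/\epsilon^2+F/\epsilon$. The coefficients are derived in the Appendix and listed in Table I, where $L=\ln2$.

**Table I.** Two-loop poles.

| Parameter | Couplings | $R$ | $F$ |
|---|---|---|---|
| $\nu_\parallel$ | $\hat D^2$ | $-9/128$ | $11/768+(15/128)\ln(4/3)$ |
| $\nu_\parallel$ | $\hat D\hat\Delta$ | $-3/32$ | $-19/256+11L/128$ |
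| $\nu_\parallel$ | $\hat\Delta^2$ | $0$ | $5/256$ |
| $\lambda$ | $\hat D\hat\Delta$ | $15/128$ | $19/512+L/64$ |
| $\lambda$ | $\hat\Delta^2$ | $5/128$ | $97/1536$ |
| $\Delta$ | $\hat D\hat\Delta$ | $-15/256$ | $57/1024-3L/128$ |
| $\Delta$ | $\hat\Delta^2$ | $-1/128$ | $-17/1536$ |

Renormalizability requires the coefficient of $\epsilon^{-2}$ to equal $(\theta^2+d\theta/d\ell)/2$, evaluated at one loop with $\epsilon=0$. For $\nu_\parallel$, $\lambda$ and $\Delta$ this is, respectively,

$$
-\tfrac14u^2-2uw,\qquad \tfrac52uw+5w^2,\qquad -\tfrac54uw-w^2 .
$$

All seven values of $R$ agree with these expressions.

A simple pole contributes $2F$ to the corresponding $\theta$. Hence

$$
\begin{aligned}
\theta_\nu&=u+\left(\tfrac{11}{216}+\tfrac5{12}\ln\tfrac43\right)u^2+\left(\tfrac{11}6L-\tfrac{19}{12}\right)uw+\tfrac52w^2,\\
\theta_\lambda&=-2w+\left(\tfrac{19}{24}+\tfrac13L\right)uw+\tfrac{97}{12}w^2,\\
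\theta_\Delta&=w+\left(\tfrac{19}{16}-\tfrac12L\right)uw-\tfrac{17}{12}w^2 .
\end{aligned} \tag{12}
$$

The two kinds of disorder line coincide at $\sigma=0$. To second order in $u,w,\epsilon,\sigma$, Eqs. (12) therefore also hold for $w_L\neq0$, apart from one-loop terms proportional to $\sigma w_L$. We need only the one in $\theta_\nu$. With a prime denoting $\partial/\partial q_\parallel$, we have $\int|a|^{-\sigma}g^2g'=\frac\sigma3\int|a|^{2-\sigma}/A^3$. This adds $\frac43\sigma w_L$ to $\theta_\nu$.

## IV. Universality classes and the disorder-induced transition

### A. Short-range disorder

For $w_L=0$ the one-loop flow is

$$
d\ln u/d\ell=\epsilon-\tfrac32u-4w,\qquad d\ln w/d\ell=\epsilon-\tfrac52u-3w . \tag{13}
$$

It implies $d\ln(w/u)/d\ell=w-u$. The line $w=u$ thus separates two phases, and the critical variance is

$$
\Delta_c=6\nu_\parallel D\,[1+O(\epsilon)] . \tag{14}
$$

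*Pure fixed point (P).* Here $w=0$ and $\theta_\lambda=0$ by Galilean invariance, so $\theta_\nu=2\epsilon/3$ [1]. An irreducible graph for $\Delta$ needs at least two static lines, so $\theta_\Delta=0$. The eigenvalue of weak disorder is then exactly $-2\epsilon/3$, and (P) is stable.

*Random fixed point (R).* Here $u=0$ and $\epsilon=3w-\frac{17}2w^2$, so $w=\epsilon/3+17\epsilon^2/54$. The eigenvalues are $-\epsilon/3+13\epsilon^2/108$ and $-\epsilon+17\epsilon^2/18$. This point is also stable, and the frozen profile dominates the height fluctuations.

*Mixed fixed point (M).* Equations (7) require $\theta_\Delta=\theta_\nu\equiv\theta$ and $\epsilon=\frac32\theta-2\theta_\lambda$. At first order $u=w=\theta=e\equiv2\epsilon/11$. At the next order Eqs. (12) give, in turn,

$$
w=\theta+\left(\tfrac{11}{48}+\tfrac L2\right)\theta^2,\qquad
\theta_\lambda=-2\theta+\left(\tfrac{101}{12}-\tfrac{2L}3\right)\theta^2,\qquad
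\theta=e+\frac{101-8L}{33}\,e^2 . \tag{15}
$$

Inserting $\theta$ in Eq. (8) yields $z_M$ of Eq. (1).

In the variables $(\ln u,\ln w)$ the one-loop eigenvalues at (M) are $e$ and $-\epsilon$. The left and right eigenvectors of the positive one are $(1,-1)$ and $(8,-5)/13$. To second order this eigenvalue is therefore

$$
y=\tfrac1{13}(8u\partial_u-5w\partial_w)(\theta_\nu-\theta_\Delta).
$$

Write $\theta_\nu-\theta_\Delta=u-w+k_1u^2+k_2uw+\frac{47}{12}w^2$, where $k_1=\frac{11}{216}+\frac5{12}\ln\frac43$ and $k_2=\frac73L-\frac{133}{48}$. This difference vanishes at (M), which lets us eliminate $u$:

$$
y=w+\frac{8k_1-5k_2-141/2}{13}\,e^2=e-1.4060\,e^2 . \tag{16}
$$

The parallel correlation length diverges as $|\Delta-\Delta_c|^{-\bar\nu}$ with $1/\bar\nu=\zeta y$. This completes Eq. (1).

### B. Long-range correlations

If $u\neq0$ at a fixed point, the first of Eqs. (7) and Eq. (8) give

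$$
\chi=-\tfrac12+\tfrac14(3-d)z . \tag{17}
$$

Subtracting the first bracket in Eqs. (7) from the third gives, at the same point,

$$
d\ln w_L/d\ell=\sigma(1+\theta_\nu/2)-\theta_\nu=(\sigma-2+z)/\zeta . \tag{18}
$$

This has three exact consequences:

1. The point (P) is stable for $\sigma<2-z_P=2(4-d)/(7-d)$ and unstable above this value.
2. The point (M) controls the transition for $\sigma<2-z_M$.
3. Any fixed point with $u\ne0$ and $w_L\ne0$ has

$$
z=2-\sigma,\qquad \zeta=1-\sigma/2,\qquad \chi=-\tfrac12+\tfrac14(3-d)(2-\sigma). \tag{19}
$$

It remains to show that such a point exists and has a single unstable direction. With $\phi=w_L/w$, the one-loop flow is

$$
\frac{d\ln u}{d\ell}=\epsilon-\tfrac32u-4w,\qquad
\frac{d\ln w}{d\ell}=\epsilon-\tfrac52u-3w+\sigma\phi,\qquad
\frac{d\ln\phi}{d\ell}=\sigma(1-\phi)-w .
$$

It has a fixed point $(M_L)$ at $u=\sigma$, $w=(2\epsilon-3\sigma)/8$, $\phi=1-w/\sigma$. This point is physical for $2\epsilon/11<\sigma<2\epsilon/3$, which is the interval between the two thresholds above.

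The stability matrix at $(M_L)$ has negative trace and positive determinant $4uw\sigma\phi$. Hence one eigenvalue is positive and the other two have negative real parts. The point is nondegenerate, so it survives at higher orders. Equations (19) are therefore the exact exponents of the transition in this range.

There is also a fixed point $(R_L)$ at $u=0$, $w=(\epsilon+\sigma)/4$, $\phi=1-w/\sigma$. Its eigenvalue along $u$ is $-\sigma$. The remaining block has negative trace and determinant $4w\sigma\phi$, so $(R_L)$ is stable when $\phi>0$. By Eqs. (7) it replaces (R) once $\sigma$ exceeds the value of $\zeta\theta_\Delta$ at (R), which is

$$
\sigma_R=\epsilon/3+17\epsilon^2/108 .
$$

At $(R_L)$ we have $\theta_\nu=\frac43w(\sigma-w)+\frac52w^2$. The third of Eqs. (7) then fixes $\chi$ exactly in terms of $z$. Table II collects the results.

**Table II.** Scaling exponents, with $\zeta=z/2$ throughout. The values of $z$ at (P) and $(M_L)$ are exact, as are the relations between $\chi$ and $z$. The other entries hold to second order. The conditions on $\sigma$ apply when $\Delta_L>0$.

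| Fixed point | Range | $z$ | $\chi$ |
|---|---|---|---|
| P | $\sigma<2-z_P$ | $6/(7-d)$ | Eq. (17) |
| M | $\sigma<2-z_M$ | $2-\frac{2\epsilon}{11}-\frac{338-32L}{3993}\epsilon^2$ | Eq. (17) |
| $M_L$ | $2-z_M<\sigma<2-z_P$ | $2-\sigma$ | Eq. (17) |
| R | $\sigma<\sigma_R$ | $2-\frac5{18}\epsilon^2$ | $-1+\frac{2\epsilon}3+\frac{\epsilon^2}{108}$ |
| $R_L$ | $\sigma>\sigma_R$ | $2-\frac{(\epsilon+\sigma)(7\epsilon+39\sigma)}{96}$ | $\frac{\sigma-3}2+\frac{(5-d)z}4$ |

Reference [2] argues that the avalanche duration and size exponents are $\alpha=1+\zeta$ and $\tau=(1+2\zeta)/(1+\zeta)$. If these scaling relations are assumed, Table II determines both. At $(M_L)$ they become $\alpha=2-\sigma/2$ and $\tau=(6-2\sigma)/(4-\sigma)$.

### C. Transverse random currents

Equation (5) does not generate a frozen transverse current, but a real medium may contain one [6]. Let its variance be $\Delta_\perp$, and take $\Delta_L=0$. Neither $\Delta_\perp$ nor $D$ is renormalized. Thus $\rho=\Delta_\perp/6\nu_\perp D$ is an exact RG invariant.

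Adding $\lambda^2\Delta_\perp q_\perp^2$ to the static noise in the one-loop terms of Eqs. (9)–(11) gives

$$
\theta_\nu=(1+8\rho)u,\qquad \theta_\lambda=-2(w+\rho u),\qquad w\theta_\Delta=w^2+2\rho uw+5\rho^2u^2 .
$$

The ratio $W=w/u$ then obeys

$$
dW/d\ell=u\,[W^2-(1+6\rho)W+5\rho^2].
$$

For every $\rho\ge0$ the bracket has two distinct nonnegative roots $W_-<W_+$. The smaller is attractive and continues (P). The larger is repulsive and continues (M). The transition therefore persists, and both points extend to lines of fixed points with continuously varying exponents:

$$
z_\pm=2-\frac{2(1+8\rho)}{3+32\rho+8W_\pm}\,\epsilon+O(\epsilon^2). \tag{20}
$$

## V. Conclusions

The effect of a quenched drift on the running sandpile depends on whether it conserves mass. The nonconserving drift of Ref. [2] produces the gap (4). A conserving drift preserves criticality and produces a continuous transition between a clean and a frozen phase. We have obtained the exponents of this transition to two loops for short-range disorder, and $z$, $\zeta$ and $\chi$ exactly where long-range correlations dominate.

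These results are controlled near four dimensions and at weak coupling. The $\epsilon^2$ terms are sizable at $d=3$, where the third cumulant of $\xi$ also becomes marginal by power counting. Numerical extrapolations should therefore be treated with caution. We have not treated the linear case $\lambda=0$ of Eq. (2), in which no gap appears.

## Appendix: Two-loop integrals

### 1. Frequencies and master formula

A dynamic line with momentum $q_2$ gives a factor $1/B$ and an average over $\omega$ with a Lorentzian of width $B$. In a product of retarded propagators this average replaces $-i\omega$ by $B$. Mixed products are first reduced using

$$
\frac1{(E-i\omega)(E'+i\omega)}=\frac1{E+E'}\left[\frac1{E-i\omega}+\frac1{E'+i\omega}\right].
$$

We then introduce Schwinger parameters $t_1,t_2,t_3$ for $A,B,C$. Their overall scale gives $\Gamma(\epsilon)$. The remaining integral depends on $\epsilon$ only through $(t_1t_2+t_1t_3+t_2t_3)^{\epsilon/2}$.

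At $\epsilon=0$ this integral can diverge logarithmically at the corners where one parameter dominates. Cut each corner off where the sum of the two small parameters is $\varrho$ times the large one. If the result is $R\ln(1/\varrho)+F$, the full integral is $2R/\epsilon^2+F/\epsilon+O(1)$.

Suppose line 1 is static. The identity $1/BC=(1/B+1/C)/P$ and the symmetry $(b,B)\leftrightarrow(-c,C)$ reduce the other denominators to two types. Put $\beta=t_3/(t_2+t_3)$ and $\kappa=\beta(1-\beta)$. The Feynman weights are

$$
\begin{aligned}
\frac1{B^{\mu}C^{\mu'}}&:\quad \frac{(1-\beta)^{\mu-1}\beta^{\mu'-1}}{\Gamma(\mu)\Gamma(\mu')},&&0<\beta<1,\\
[\mu\mu']\equiv\frac1{B^{\mu}P^{\mu'}}&:\quad \frac{(1-2\beta)^{\mu-1}\beta^{\mu'-1}}{\Gamma(\mu)\Gamma(\mu')},&&0<\beta<\tfrac12 .
\end{aligned}
$$

Substitute $b=l-\beta a$ and $c=l+(1-\beta)a$, and drop odd powers of $l$. Consider a term $V(\beta)\,a^{2i}l^{2j}/A^k$, where $V$ includes the weight, and let $n=i+2-k$. The Gaussian integrals and the integral over $t_1$ give

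$$
\begin{aligned}
n\ge1:\quad&(R,F)=c_i\,(\tfrac12)_j\,\Gamma(n)\Big(V_0,\ \ {\rm fp}\!\int\frac{V\,d\beta}{\kappa^n}+V_0(H_{i+1}-H_{n-1})\Big),\\
n=0:\quad&(R,F)=c_i\,(\tfrac12)_j\Big(\int V\,d\beta,\ \ -\!\int V(\ln\kappa+H_{i+1})\,d\beta\Big).
\end{aligned} \tag{A1}
$$

Here $H_n$ is a harmonic number, $V_0$ is the coefficient of the logarithmic endpoint divergence of $\int V\kappa^{-n}d\beta$, and fp denotes the finite part. The harmonic numbers arise from the corner cutoffs. Table III lists the contribution of each $j$ to the integrals defined below.

### 2. Static terms

Here $g(v)=g/(1+ivg)$. Define, at $v=0$,

$$
T_{ijk}=\iint g_1^ig_2^jg_3^k,\qquad T'=\iint \frac{a^2}{A^3}g_2^2g_3^2,\qquad T''=\iint\frac1Ag_2^3g_3^3 .
$$

Equations (9)–(11) give the relative corrections

$$
\begin{aligned}
\lambda:&\quad \tfrac12T_{422}-4T_{521}-2T_{431}-2T_{332},\\
\Delta:&\quad \tfrac32T_{422}+2T_{521}+2T_{431}+T_{332},\\
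\nu_\parallel:&\quad \iint\left(\tfrac12g_1^2g_2^2g_3^2-\tfrac13g_2^3g_3^3\right)g_1'=\tfrac12T'-T_{422}-\tfrac13T''+\tfrac23T_{332}.
\end{aligned}
$$

The last line uses integration by parts. As an example of Eq. (A1), $T_{422}$ has weight $\kappa$ and $b^2c^2\to l^4+(1-6\kappa)a^2l^2+\kappa^2a^4$.

### 3. Mixed terms

The coefficient of $\hat D\hat\Delta$ in $J_2$ is

$$
\iint\frac{a^2}{A^2+v^2a^2}\,\frac1{P+iva}\left[Q-\frac{ac}{B(A+iva)}\right],\qquad Q=\frac{c^2}{2BC}-\frac{bc}{2B^2}.
$$

Define

$$
Q_n=\iint \frac{a^4Q}{A^{5-n}P^n},\qquad N_n=\iint \frac{a^5c}{A^{6-n}BP^n}.
$$

The corrections are

$$
\lambda:\ \ 4N_1+2N_2+2N_3-2Q_1-2Q_3,\qquad\quad \Delta:\ \ 2Q_1-2N_1 .
$$

In Eq. (11) we add the two assignments of the static line, call that line 1, and remove $g_1'$ by integration by parts. The correction to $\nu_\parallel$ becomes $\iint B^{-1}\langle g_1^3Y_3+g_1^2Y_2\rangle_\omega$, with

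$$
\begin{aligned}
Y_3&=-g_{12}'\left[g_2+\tfrac13(\bar g_2+g_{12}-\bar g_{12})\right]-g_{12}(g_2'+\bar g_2'),\\
Y_2&=|g_{12}|^2g_{12}'-g_2g_{12}(3g_2'+\bar g_2')-g_2^2g_{12}'-(g_2'g_{12}+g_2g_{12}')(g_{12}-\bar g_{12}).
\end{aligned}
$$

After the frequency average and partial fractions, it equals $I_1+I_2+I_3+I_4$, where

$$
\begin{aligned}
I_1&=-\iint g_1^3\,(\tfrac23b+c)\big([21]+[12]\big),\\
I_2&=\iint g_1^3\Big\{b^2c\,[31]+\tfrac b3(4c^2+3bc+b^2)[22]+\tfrac{2b}3(2c^2+3bc+b^2)[13]\Big\},\\
I_3&=\iint g_1^2\Big\{-\tfrac b4(5c+b)[31]+\tfrac b2(b-c)[22]+2(b^2+bc+c^2)[13]\Big\},\\
I_4&=\iint g_1^2\Big\{\tfrac32b^3c\,[41]+\tfrac{b^2}2(c^2+2bc-b^2)[32]-b^2(b^2+c^2)[23]\\
&\hspace{5em}-2(b^2+c^2)(b^2+bc+c^2)[14]\Big\}.
\end{aligned}
$$

**Table III.** Results of Eq. (A1). $F$ is the sum of the last four columns.

| Integral | $R$ | $j=0$ | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|---|---|
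| $T_{422}$ | $1/64$ | $7/768$ | $0$ | $-1/384$ | |
| $T_{431}$ | $-1/64$ | $7/1536$ | $5/512$ | $-1/192$ | |
| $T_{521}$ | $0$ | $-7/768$ | $-5/768$ | | |
| $T_{332}$ | $0$ | $-7/768$ | $-5/768$ | $1/128$ | |
| $T'$ | $1/32$ | $5/384$ | $0$ | $1/192$ | |
| $T''$ | $0$ | $5/256$ | $1/64$ | $-3/128$ | $-5/64$ |
| $N_1$ | $15/512$ | $5L/256-25/2048$ | | | |
| $N_2$ | $0$ | $5/128$ | | | |
| $N_3$ | $0$ | $5L/128$ | | | |
| $Q_1$ | $0$ | $5L/128$ | $1/64-L/32$ | | |
| $Q_3$ | $0$ | $5L/48-35/768$ | $5/192-L/24$ | | |
| $I_1$ | $-1/8$ | $(L-1)/8$ | | | |
| $I_2$ | $1/32$ | $5(L-2)/384$ | $11/192-5L/96$ | | |
| $I_3$ | $-1/64$ | $43/384-3L/16$ | $3L/8-9/64$ | | |
| $I_4$ | $1/64$ | $35/768-5L/48$ | $5L/48-13/192$ | $9/128-3L/16$ | |

### 4. Dynamic terms

With two dynamic lines only $\nu_\parallel$ is corrected. The integrand is $1/AB$ times the frequency average of

$$
Y_2-\tfrac12|g_{12}|^2g_{12}'-g_1g_2g_{12}'+g_{12}\left[g_1'(\bar g_2-g_2)-g_1(g_2'+\bar g_2')\right].
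$$

Let $S=A+B+C$ and $\{\mu\mu'\}=A^{-\mu}B^{-\mu'}S^{-k}$, with $k$ fixed by homogeneity. Partial fractions and permutations of the three lines reduce the integrand to

$$
\begin{aligned}
&4(a^2+ab+b^2)\{11\}+(b^2-ab-\tfrac12a^2)\{21\}-\tfrac14(6a^2+5ab)\{31\}-\tfrac14(2a^2+3ab)\{22\}\\
&-6(a^2+ab+b^2)^2\{11\}+(2ab^3-a^2b^2-a^3b-2a^4)\{21\}+\tfrac12a^2(2a^2+3ab-b^2)\{31\}\\
&+\tfrac32a^3(a+b)\{41\}+(2a^3b+\tfrac32a^2b^2)\{22\}+\tfrac12a^2b(a+b)\{32\}.
\end{aligned}
$$

Put $X=1+t_1/t_3$, $Y=1+t_2/t_3$ and $t=XY$, so that $X,Y>2$. The measure for $\{\mu\mu'\}$ is

$$
\frac{(X-2)^{\mu-1}(Y-2)^{\mu'-1}}{\Gamma(\mu)\Gamma(\mu')\Gamma(k)\,(t-1)^2}\,dX\,dY .
$$

The Gaussian moments $\langle a^2\rangle$, $\langle b^2\rangle$ and $\langle ab\rangle$ equal $Y$, $X$ and $-1$, each divided by $2(t-1)$. Using the symmetry $X\leftrightarrow Y$, the sum becomes

$$
\frac1{16}\iint dX\,dY\,\frac{(8-47t-6t^2)X+(15t-3)X^2+21t^2+16t-4}{(t-1)^4}.
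$$

Integrate over $2<X<t/2$ at fixed $t$, and then over $4<t<1/\varrho$. This gives

$$
\tfrac1{16}\left[\tfrac98\ln(3\varrho)+3\ln\tfrac43+\tfrac{209}{48}\right].
$$

The corner cutoff is instead $t<Y^2/\varrho$. The difference adds

$$
\frac1{16}\int_2^\infty\left(\frac{15}{Y^3}-\frac6{Y^2}\right)\ln Y^2\,dY=-\frac1{16}\left(\frac{33}8+\frac94L\right).
$$

The total gives the first row of Table I.
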